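\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rf}{\mathrm{ref}}

\title{An Approximation Scheme for\\ Spectrally Robust Graph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Spectrally Robust Graph Isomorphism asks for a bijection between two graphs that minimizes the relative condition number of their Laplacians. For trees of degree $d$ with optimum $\kappa$, Kolla, Koutis, Madan and Sinop find a bijection of value $\kappa^4$ in time $n^{O(\kappa^2d)}$. We prove the following.

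\smallskip\noindent\textbf{(a)} A bijection of value $(1+\eps)\kappa$ can be found in time $(d/\eps)^{O(\kappa^{3/2}d)}n^{O(1)}$. For constant $\kappa$ and $d$, the scheme is fully polynomial on all connected graphs of bounded treewidth.

\smallskip\noindent\textbf{(b)} Without the bound on the degree, or without the bound on the treewidth, it is NP-hard to distinguish $\kappa=O(1)$ from $\kappa>n^{1-\eta}$, for every $\eta>0$. On trees of degree three it is NP-hard to distinguish $\kappa\le n^\eta$ from $\kappa>n^{1-\eta}$.

\smallskip\noindent\textbf{(c)} The exact problem is NP-hard on trees, even when $\kappa$ and $d$ are bounded by constants.
\end{abstract}

\section{Introduction}

Two networks may behave almost identically as electrical circuits even though no alignment of their vertices matches many edges. To capture this kind of agreement, Kolla, Koutis, Madan and Sinop~\cite{KKMS} studied network alignment with spectral similarity as the objective. We recall their definitions. Throughout, input graphs are simple, unweighted and connected, and have $n$ vertices. We write $Q_G(x)=\sum_{uv\in E(G)}(x_u-x_v)^2$ for the Laplacian form of $G$.

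\begin{definition}[support]
For graphs on the same vertex set, $G\preceq aH$ means that $Q_G(x)\le aQ_H(x)$ for every $x$. The least such $a$ is the support $\sigma(G,H)$.
\end{definition}

\begin{definition}[condition number]
Let $\kappa(G,H)=\sigma(G,H)\sigma(H,G)$. Let $\kappa^*(G,H)$ be the minimum of $\kappa(G,\pi(H))$ over all bijections $\pi:V(H)\to V(G)$.
\end{definition}

\noindent\textsc{Spectrally Robust Graph Isomorphism} (SRGI): Given $G$ and $H$, find a bijection attaining $\kappa^*(G,H)$.
\medskip

The main theorem of~\cite{KKMS} concerns two trees of maximum degree $d$ with $\kappa^*=\kappa$. It finds a bijection of condition number at most $\kappa^4$ in time $n^{O(\kappa^2d)}$. A guarantee of $\kappa^2$ is announced there without proof, and we know of no later improvement. Our main result lowers the guarantee to $(1+\eps)\kappa$, removes $\kappa$ and $d$ from the exponent of $n$, and applies beyond trees.

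\begin{theorem}\label{thm:main}
Let $G$ and $H$ have maximum degree at most $d\ge2$, let $H$ have treewidth $t$, and let $\kappa=\kappa^*(G,H)$. Given $\eps\in(0,1]$, a deterministic algorithm finds $\pi$ with $\kappa(G,\pi(H))\le(1+\eps)\kappa$ in time
\[
 f(\kappa,d,t)\cdot(1/\eps)^{\poly(\kappa,d,t)}\cdot n^{3t+O(1)},
\]
where $f$ is computable. When $G$ and $H$ are trees, the time is
\[
 \min\Bigl\{(d/\eps)^{O(\kappa^{3/2}d)}\,n^{O(1)},\ (n/\eps)^{O(\kappa d)}\Bigr\}.
\]
\end{theorem}

One would like to drop the restrictions on $d$, $t$ and $\kappa$. Indeed, \cite{KKMS} raises the possibility of a $\kappa^2$-approximation for general graphs. We show that each of the three restrictions is needed, even for a very weak approximation.

\begin{theorem}\label{thm:gap}
There is a constant $\kappa_0$ such that, for every $\eta\in(0,1/2)$, it is NP-hard to distinguish $\kappa^*(G,H)>n^{1-\eta}$ from
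\begin{itemize}
\item[(a)] $\kappa^*(G,H)\le\kappa_0$, when $G$ and $H$ are trees;
\item[(b)] $\kappa^*(G,H)\le\kappa_0$, when $G$ and $H$ have maximum degree at most $9$;
\item[(c)] $\kappa^*(G,H)\le n^\eta$, when $G$ and $H$ are trees of maximum degree at most $3$.
\end{itemize}
\end{theorem}

So, unless $\mathrm P=\mathrm{NP}$, there is no function $g$ for which a bijection of value $g(\kappa)$ can be found in time $n^{g(\kappa)}$, even on trees. The factor $1+\eps$ in Theorem~\ref{thm:main} is needed as well.

\begin{theorem}\label{thm:exact}
There is a constant $d_0$ for which the following problem is NP-hard. Given trees $G,H$ of maximum degree at most $d_0$ with $\kappa^*(G,H)<390$, and a rational $\kappa$ in binary, decide whether $\kappa^*(G,H)\le\kappa$.
\end{theorem}

Theorems~\ref{thm:gap} and~\ref{thm:exact} are proved in Sections~\ref{sec:gap} and~\ref{sec:exact}, and Theorem~\ref{thm:main} in Section~\ref{sec:alg}. The three proofs share only the preliminaries at the start of Section~\ref{sec:gap}.

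\subsection{Related Work}

The use of spectral similarity for alignment goes back to Tsourakakis~\cite{Tso}. The algorithm of~\cite{KKMS} is a dynamic program that records where the boundary of a subtree is mapped, and we keep that idea. Their program controls congestion and dilation, which determine the condition number only up to a power. Ours works with the quadratic forms themselves. For metric distortion, fixed-parameter algorithms for embedding into bounded-degree trees are due to Kenyon, Rabani and Sinclair~\cite{KRS} and Fellows {\it et al.}~\cite{FFL}.

Mahalanabis and \v Stefankovi\v c~\cite{MS} pass rounded Schur complements along a shallow tree decomposition to solve subset selection for Gaussian fields. Their matrices are positive semidefinite and belong to one given graph. Ours are indefinite and depend on an unknown bijection. Lampis~\cite{Lam} obtains parameterized approximation schemes from tables of polylogarithmic size, as we do.

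Hardness is known for other alignment objectives, including edge mismatches~\cite{OWWZ,GRW} and, recently, additive distortion between trees~\cite{BGP}. The NP-hardness in~\cite{KKMS} is for the one-sided dominance problem. None of these results concerns $\kappa^*$. Our reduction encodes integers by the sizes of branches, as in~\cite{AFN,BGP}. It also uses the lattice reduction of Arora, Babai, Stern and Sweedyk~\cite{ABSS}, and the tree-balancing rotations of Stout and Warren~\cite{SW}.

\section{Hardness of Approximation}\label{sec:gap}

\noindent\textbf{Preliminaries.} Logarithms are to base two. The set of edges of $G$ leaving $S$ is $\delta_G(S)$. The effective resistance is $R_G(u,v)=\max_x(x_u-x_v)^2/Q_G(x)$, over nonconstant $x$. It is a metric~\cite{LP}, and in a tree it equals the distance $\dist_G(u,v)$. We use three standard facts; see the appendix of~\cite{KKMS} for the first two.
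\begin{itemize}
\item[(F1)] If $G\preceq aH$, then $|\delta_G(S)|\le a|\delta_H(S)|$ for all $S$, and $R_H\le aR_G$. Summing over singletons gives $|E(G)|\le a|E(H)|$. In particular, both supports of a pair of trees are at least $1$.
\item[(F2)] If the edges of $G$ can be routed in $H$ on paths of length at most $\ell$, with at most $c$ paths through each edge, then $G\preceq\ell cH$.
\item[(F3)] $\kappa(G,H)\le\kappa(G,F)\kappa(F,H)$, and likewise for $\kappa^*$.
\end{itemize}

Call a system $Ax=c$ \emph{regular} if $A\in\{0,1\}^{m\times N}$ has exactly three ones in each column, $N\ge4$ is even, and $c$ is a nonnegative integer vector with $\sum_ic_i=3N/2$. A $0/1$ solution then has exactly $N/2$ ones. Most of the work in this section goes into the next theorem.

\begin{theorem}\label{thm:reduction}
Given a regular system and $\Delta=2^h$ with $h\ge3$, one can construct in time $\poly(m,N,\Delta)$ rooted trees $G,H$ on $n$ vertices, $\Delta\le n\le\Delta(mNh)^{O(1)}$, as follows. The roots have degree $(mNh)^{O(1)}$, all other degrees are at most $7$, and:
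\begin{itemize}
\item[(i)] If the system has a $0/1$ solution, some root-preserving bijection makes both supports at most $105$.
\item[(ii)] If $\kappa^*(G,H)\le\Delta/8$, the system has an integer solution with $\|x\|_\infty\le h$.
\end{itemize}
Both (i) and (ii) remain true if equally many leaves are attached to the two roots.
\end{theorem}

\begin{proof}
Consider two trees of maximum degree at most $7$, with the same vertices and the same root. Call them \emph{close} if the vertices split into blocks of size at most three, each connected in both trees, so that the same pairs of blocks are adjacent in both. Each tree is then routed in the other on paths of length at most $5$, with at most $21$ paths per edge. By (F2), both supports are at most $105$.

We define trees $U_0,\dots,U_h$ on $\Delta$ vertices, called \emph{units}. The unit $U_i$ has a distinguished path of $2^{h-i}$ vertices, its \emph{spine}, and $U_0$ is a path. To get $U_{i+1}$ from $U_i$, split the spine into consecutive pairs $(u,u')$. The vertex $u$ takes the place of the pair on the spine. The vertex $u'$ becomes the only neighbor of $u$ off the spine, and adopts the former off-spine neighbors of $u$ and $u'$ (at most one each). A unit is linked to the rest of a tree through the two ends of its spine. With the pairs as blocks, replacing any number of copies of $U_i$ by $U_{i+1}$ gives a close tree.

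An \emph{arm} of length $\ell$ is a chain of $\ell$ units hanging from a vertex, its \emph{base}. It is \emph{thin} if all its units are $U_0$, so that it is a path on $\ell\Delta$ vertices. A \emph{spider} consists of one unit hanging from the root (the \emph{stalk}), then one vertex (the \emph{junction}), then six arms based at the junction.

Let $M=m+2$. Column $j$ determines six lengths $M\pm i$, where $A_{ij}=1$. They are at least $2$ and add up to $6M$. Define rooted trees $Y_{j,0},\dots,Y_{j,r_j}$ as follows.
\begin{itemize}
\item $Y_{j,1},\dots,Y_{j,h+1}$ are the spiders with thin arms of these lengths and with stalks $U_h,\dots,U_0$.
\item The next $h$ trees replace all units in the arms by $U_1$, then by $U_2$, and so on up to $U_h$.
\item Each further tree moves the first unit of an arm longer than $M$ to the front of an arm shorter than $M$. After at most $3m$ moves we reach a spider $Y_{j,r_j}=Y^*$ that does not depend on $j$.
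\item $Y_{j,0}$ is obtained from $Y_{j,1}$ by hanging the six arms from the root. We call the remaining $\Delta+1$ non-root vertices a \emph{stub}.
\end{itemize}
Consecutive trees are close. For a move, use the block formed by the junction and the spine vertex of the moved unit. For $Y_{j,0}$ and $Y_{j,1}$, use the block formed by the root, the spine vertex of the stalk, and the junction.

Both $G$ and $H$ contain all $Y_{j,i}$ with $1\le i<r_j$, glued at the root. In addition, $G$ has $N/2$ copies of $Y^*$. The tree $H$ instead has $N/2$ stubs and, for every row $i$, has $c_i$ thin arms of each of the lengths $M+i$ and $M-i$ based at the root. We call these arms \emph{free}. The two trees have the same size, since $\sum_ic_i=3N/2$.

Let $x$ be a $0/1$ solution. The additional part of $G$ is the union of the $Y_{j,r_j}$ with $x_j=1$. That of $H$ is the union of the $Y_{j,0}$ with $x_j=1$. For these $j$, identify $Y_{j,i}$ in $G$ with $Y_{j,i-1}$ in $H$, for $1\le i\le r_j$. For the other $j$, use the identity. Adding the inequalities for the pieces proves (i).

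For (ii), put $K=\Delta/8$ and identify the vertex sets so that $\kappa(G,H)\le K$. Let $T,T'$ denote $G,H$ in either order.

\begin{claim}\label{cl:path}
If $y$ lies on the $T$-path between $u$ and $u'$, then the $T'$-path between them has a vertex within $T'$-distance $K$ of $y$.
\end{claim}
\begin{proof}
We may assume $u\ne u'$. The $T$-path is covered by the $T$-paths that join the ends of the edges of the $T'$-path. So $y$ lies on the $T$-path of one such edge $ww'$. By (F1), $\dist_T(w,y)\le\sigma(T',T)$, and therefore $\dist_{T'}(w,y)\le\sigma(T,T')\sigma(T',T)\le K$.
\end{proof}

Exchanging the trees, we get:
\begin{equation}\label{eq:sep}
\text{a $T$-connected set at $T$-distance more than $K$ from $y$ lies in one component of $T'-y$.}
\end{equation}
The \emph{core} of a thin arm is the arm without its first $2K$ vertices.

\begin{claim}\label{cl:core}
The core of a thin arm $\alpha$ of $T$ is contained in an arm of $T'$.
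\end{claim}
\begin{proof}
Let $y$ be the root of $T'$ or the junction of one of its spiders. Then $T'-y$ has at least three components of size at least $\Delta$. Suppose that $y$ lies on $\alpha$, at $T$-distance more than $K$ from the base. The $T$-ball of radius $K$ around $y$ is a subpath of $\alpha$, and deleting it from $T$ leaves at most two components. By~\eqref{eq:sep}, two components of $T'-y$ contain all but at most $2K+1<\Delta$ vertices, a contradiction.

Hence the core is at $T$-distance more than $K$ from every such $y$. By~\eqref{eq:sep}, it lies in one component of the forest obtained by deleting all of them from $T'$. The components are arms, stalks, stubs and added leaves. The core has at least $2\Delta-2K>\Delta+1$ vertices, so its component is an arm.
\end{proof}

Call a spider \emph{deep} if its stalk is $U_0$, and \emph{shallow} otherwise.

\begin{claim}\label{cl:together}
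Let $\alpha,\alpha'$ be thin arms of $T$ with the same base $v$. If the core of $\alpha$ lies in a deep spider $Y$ of $T'$, then so does the core of $\alpha'$.
\end{claim}
\begin{proof}
Let $\omega,\omega'$ be the arms of $T'$ containing the two cores, and suppose that $\omega'$ is not in $Y$. Take $u$ in the core of $\alpha$ and $u'$ in the core of $\alpha'$. At most $2K$ vertices of $\alpha$ lie outside $\omega$, so another arm of $Y$ contains a vertex $z\notin\alpha$. Likewise, an arm outside $Y$ contains a vertex $z'\notin\alpha'$.

The $T$-paths from $u$ to $z$ and from $u'$ to $z'$ both contain $v$. By Claim~\ref{cl:path}, the corresponding $T'$-paths are within $T'$-distance $2K$ of each other. But the whole stalk of $Y$, a path on $\Delta>2K$ vertices, lies between them.
\end{proof}

\noindent\textbf{Finishing the proof:} Call an arm \emph{shallow} if it is free or belongs to a shallow spider. Shallow arms are thin. Call a shallow arm \emph{lost} if its core lies in a deep spider of the other tree.

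If a shallow arm $\alpha$ is not lost, its core lies in a shallow arm $\omega$ of the other tree. The two cores intersect, so by Claim~\ref{cl:core} the core of $\omega$ lies in $\alpha$. The sizes of $\alpha$ and $\omega$ thus differ by at most $2K$. Being multiples of $\Delta$, they are equal. This gives a length-preserving bijection between the shallow arms of $G$ and of $H$ that are not lost.

By Claim~\ref{cl:together}, a shallow spider loses all its arms or none. No free arm is lost. Otherwise the cores of all free arms, with $(3N/2)(2M\Delta-4K)>6M\Delta$ vertices in total, would fit in the arms of one spider.

Column $j$ has $h$ shallow spiders in each tree. Let $p_j$ of them lose their arms in $G$, and $q_j$ in $H$. Counting the shallow arms of length $M+i$ that are not lost gives
\[
 \sum_jA_{ij}(h-p_j)=c_i+\sum_jA_{ij}(h-q_j).
\]
Thus $A(q-p)=c$, and $\|q-p\|_\infty\le h$.
\end{proof}

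The following lemma adapts the reduction of~\cite{ABSS}. We include the proof to obtain the regular form.

\begin{lemma}\label{lem:systems}
Given $s$ in unary and a regular system of size $s^{O(1)}$, it is NP-hard to distinguish whether the system has a $0/1$ solution, or has no integer solution with $\|x\|_\infty\le\log^2s$.
\end{lemma}
\begin{proof}
A Label Cover instance is a bipartite graph in which each edge $uv$ carries a partial map $p_{uv}$ from the labels of $v$ to the labels of $u$. Its value is the largest (weighted) fraction of edges that one labeling can satisfy. Dinur and Steurer~\cite{DS} proved that, for every constant $C$ and for instances of size $s$ with at most $s$ labels, it is NP-hard to distinguish value $1$ from value at most $(\log s)^{-C}$. We take $C=9$.

Identify the labels with distinct columns of a Hadamard matrix $W$ of order at most $2s$. For all vertices $v$, edges $uv$, labels $\ell$ and rows $r$, write
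\[
 \sum_{\ell'}x_{v,\ell'}=1,\qquad
 \sum_{\ell':\,p_{uv}(\ell')=\ell}x_{v,\ell'}=x_{u,\ell},\qquad
 \sum_{\ell':\,W_{r\ell'}=1}x_{v,\ell'}=z_{v,r}.
\]
A labeling of value $1$ gives a $0/1$ solution. Conversely, take an integer solution bounded by $\gamma=\log^2s$. Since $(Wx_v)_r=2z_{v,r}-1$, we have $\|x_v\|_2\le2\gamma+1$. So the support of $x_v$ is nonempty and has size at most $(2\gamma+1)^2$. By the middle equations, every edge is satisfied by some pair of labels from the supports. Choosing labels at random from the supports gives value at least $(2\gamma+1)^{-4}$, which exceeds $(\log s)^{-9}$ for large $s$.

Each equation says that a sum of literals, of the form $y$ or $1-y$, equals $1$. Replace a variable $y$ with $k$ occurrences by $y_1,\bar y_1,\dots,y_k,\bar y_k$, and impose $y_i+\bar y_i=1$ and $\bar y_i+y_{i+1}=1$, with indices modulo $k$. Use $y_i$ or $\bar y_i$ for the $i$th occurrence. For each original equation, also require the complementary literals to add up to their number minus one. Every variable now occurs three times, and the right sides add up to $3$ per pair $(y_i,\bar y_i)$. So the new system is regular. A $0/1$ solution extends to it, and an integer solution of it restricts to the old system.
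\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Theorem~\ref{thm:reduction} to the systems of Lemma~\ref{lem:systems}, with $h=\lceil C\log s\rceil$ for a large constant $C=C(\eta)$. For large $s$ we have $h\le\log^2s$ and $mNh\le n^{O(1/C)}$. So $\kappa^*\le105^2$ in the first case of the lemma, and $\kappa^*>\Delta/8\ge n^{1-O(1/C)}$ in the second. This proves (a). The maximum degree is $D\le n^{O(1/C)}$.

For (c), keep only the edge from each vertex to its first child, and join consecutive children. The new tree has maximum degree at most $3$. By (F2), its condition number relative to the old one is at most $4D^2$. By (F3), $\kappa^*$ changes by a factor of at most $n^{O(1/C)}$.

For (b), attach $D^2-1$ leaves to each root, and let $X$ consist of these leaves and the root $\rho$. There is an explicit expander on $X$ of maximum degree at most $8$~\cite[Section 8]{HLW}. Its form is within constant factors of $\min_z\sum_{u\in X}(x_u-z)^2$, also after loops and repeated edges are removed. In each tree $T$, replace the star on $X$ by this expander, and reattach the other children of $\rho$ to distinct added leaves. The resulting graph $\tilde T$ has maximum degree at most $9$.

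The graphs $T$ and $\tilde T$ differ only within a set of $O(D^2)$ vertices that is connected in both. So $\kappa(T,\tilde T)\le D^{O(1)}$, and the lower bound $n^{1-O(1/C)}$ survives. For the upper bound, suppose that a child $w$ is reattached to $u$. For every $z$, the sums $(x_u-z)^2+(x_w-z)^2$ and $(x_u-z)^2+(x_w-x_u)^2$ are within a factor $3$. Hence $Q_{\tilde T}(x)$ is within absolute constant factors of
\[
 \min_z\bigl[\,Q_T(x\text{ with $x_\rho$ replaced by }z)+(x_\rho-z)^2\,\bigr].
\]
Under the bijection in (i), these expressions for $G$ and $H$ are within a factor $105$ of each other.
\end{proof}

\section{Hardness of Exact Optimization}\label{sec:exact}

We reduce from Subset Sum. One support will bound the chosen sum from below, and the other will bound it from above. We repeatedly use the identity
\begin{equation}\label{eq:elim}
 \min_\xi\bigl(\alpha\xi^2-\beta(\xi+z)^2\bigr)=-\frac{\alpha\beta}{\alpha-\beta}\,z^2\qquad(\alpha>\beta>0).
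\end{equation}

In this section a \emph{binary} tree is a rooted tree with at most two children per vertex. For a binary tree $F$ and $\lambda\in[10,29]$, let
\[
 y_F(\lambda)=\min\{\lambda\|z\|^2-Q_F(z):z_{\mathrm{root}}=1\}.
\]
The form is positive definite, since $Q_F(z)\le6\|z\|^2$. By~\eqref{eq:elim} and induction,
\begin{equation}\label{eq:rec}
 y_F=\lambda-\sum_{F'}\frac{y_{F'}}{y_{F'}-1}\ \in\ [\lambda-3,\lambda],
\end{equation}
where $F'$ ranges over the subtrees at the children of the root. The derivative of $y_F$ is $\|z\|^2$ at the minimizer, so it lies between $1$ and $\lambda/(\lambda-6)<3$. Put
\[
 \lambda(a)=\frac{(a-1)^2}{a},\qquad
 \frac1{\varphi(a)}=\frac a{a-1}-\frac1{a-11},\qquad
 \frac1{\psi(b)}=\frac b{11b-1}-\frac1{b-1}.
\]
On $[12,13]$, $\varphi$ decreases from $11>\lambda(12)$ to $12/7<\lambda(13)-3$. On $[20,30]$, $\psi$ decreases from $4161/161>\lambda(20)$ to $9541/541<\lambda(30)-3$. Therefore the functions
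\begin{equation}\label{eq:roots}
 y_F(\lambda(a))-\varphi(a)\qquad\text{and}\qquad y_F(\lambda(b))-\psi(b)
\end{equation}
have unique zeros $a_F\in(12,13)$ and $b_F\in(20,30)$. On these intervals their derivatives lie between two positive absolute constants.

\begin{lemma}\label{lem:gadget}
Let $F^\circ$, $F_\rf$ and $O_{i,j}$, for $1\le i\le m$ and $j\in\{0,1\}$, be binary trees, and let $u_1,\dots,u_m$ be the leaves of $F^\circ$. For $x\in\{0,1\}^m$, obtain $F_x$ from $F^\circ$ by making the root $o_{i,x_i}$ of $O_{i,x_i}$ a child of $u_i$, for every $i$. In polynomial time one can construct trees $G',H'$ of maximum degree $O(1)$ with
\[
 \kappa^*(G',H')=\min_x\ \max(a_{F_x},a_{F_\rf})\cdot\max(b_{F_x},b_{F_\rf})<390.
\]
\end{lemma}
\begin{proof}
We first build trees $G$ and $H_x$ on a common vertex set $V$.
\begin{itemize}
\item Each vertex $v$ of the given trees has two copies $v^0,v^1$, joined in both $G$ and $H_x$ by an edge, its \emph{rung}. Each edge $uv$ of the given trees yields $u^0v^0$ in $G$ and $u^1v^1$ in $H_x$.
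\item Merge $o_{i,0}^1$ and $o_{i,1}^1$ into one vertex $c_i$. Add $u_i^0c_i$ to $G$, and $u_i^1o_{i,x_i}^0$ to $H_x$.
\item For each of the roots $\rho$ of $F^\circ$ and $F_\rf$, add a vertex $e$ and ten vertices $\ell$. In $G$ add the edges $e\rho^0$ and $\ell\rho^1$. In $H_x$ add $e\rho^1$ and $\ell e$.
\item Join the two vertices $\rho^0$ by an edge in both trees.
\end{itemize}
Call $o_{i,0}^0$ and $o_{i,1}^0$ \emph{twins}. The tree $H_x$ arises from $H_0$ by exchanging the twins for which $x_i=1$.

We compute the supports. For a vector $\phi\in\mathbb R^V$, let $z_v=\phi(v^1)-\phi(v^0)$, with the opposite sign on the trees $O_{i,j}$. The list above pairs each edge of $G$ with an edge of $H_x$. Orient paired edges consistently and compare the differences of $\phi$ across them. For the pair coming from an edge $uv$, including $uv=u_io_{i,x_i}$, the two differences differ by $\pm(z_u-z_v)$. For the pairs at $e$ and $\ell$, the differences $g$ in $G$ and $h$ in $H_x$ satisfy $g_e=h_e+z_\rho$ and $g_\ell=h_\ell+h_e$.

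Let $a\in[12,13]$, and write $aQ_{H_x}-Q_G$ in terms of the edge differences of $H_x$, which are independent variables. Minimize over all of them except the rungs, using~\eqref{eq:elim}. A rung contributes $(a-1)z_v^2$, the edge between the roots contributes $0$, and an edge $uv$ contributes $-\frac a{a-1}(z_u-z_v)^2$. Eliminating the ten variables $h_\ell$ leaves $\mu h_e^2-(h_e+z_\rho)^2$, with $\mu=a(a-11)/(a-1)>1$. Its minimum is $-\frac\mu{\mu-1}z_\rho^2=-\frac a{a-1}\varphi(a)z_\rho^2$. The result is $a/(a-1)$ times
\[
 \lambda(a)\|z\|^2-Q_\Phi(z)-\varphi(a)\sum_\rho z_\rho^2,
\]
where the forest $\Phi$ consists of $F_x$, $F_\rf$ and the unused trees $O_{i,j}$. The unused trees contribute nonnegative forms. So $G\preceq aH_x$ if and only if $y_F(\lambda(a))\ge\varphi(a)$ for both $F=F_x$ and $F=F_\rf$. Hence $\sigma(G,H_x)=\max(a_{F_x},a_{F_\rf})$.

For $bQ_G-Q_{H_x}$ with $b\in[20,30]$, use the edge differences of $G$. Only the last elimination changes. The variables $g_\ell$ leave $bg_e^2-\nu(g_e-z_\rho)^2$, with $\nu=(11b-1)/(b-1)<b$. Its minimum is $-\frac{b\nu}{b-\nu}z_\rho^2=-\frac b{b-1}\psi(b)z_\rho^2$. Hence $\sigma(H_x,G)=\max(b_{F_x},b_{F_\rf})$.

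It remains to exclude all other bijections. Degrees are at most $11$, so we can color $V$ greedily with colors $1,\dots,O(1)$ as follows. Twins share a color. Any other two vertices within $H_0$-distance $405$ get different colors. One vertex $\rho^0$ has a color of its own. Obtain $G',H'$ from $G,H_0$ by attaching $1000^c$ new leaves to each vertex of color $c$. Exchanging twins together with their new leaves attains every value $\kappa(G,H_x)$, because the new edges are then common to both trees. In particular $\kappa^*(G',H')<13\cdot30=390$.

Now take an optimal bijection, written as $\pi:V(G')\to V(H')$. By (F1), it changes degrees and distances by factors of at most $390$. Because of the degrees, it maps $V$ to $V$ and preserves colors. So it fixes $\rho^0$. Suppose that $uv\in E(G)$ and that $\pi(u)$ is $u$ or its twin. Then
\[
 \dist_{H_0}(\pi(v),v)\le\dist_{H_0}(\pi(v),\pi(u))+\dist_{H_0}(\pi(u),u)+\dist_{H_0}(u,v)\le390+2+13,
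\]
so $\pi(v)$ is $v$ or its twin. By induction along $G$, we get $\pi^{-1}(H_0)=H_x$ for some $x$. Minimizing the forms of $G'$ and $\pi^{-1}(H')$ over the new leaves gives $Q_G$ and $Q_{H_x}$, and preserves inequalities between forms. So the value of $\pi$ is at least $\kappa(G,H_x)$.
\end{proof}

We next tune $y_F$ at two values of $\lambda$ at once. Let $q=q(\lambda)=\theta^2$, where $\theta\in(0,1)$ solves $\theta+1/\theta=\lambda-2$. Then $1/729<q<1/49$ on $[10,29]$. Moreover $q(\lambda(a))>1/83$ for $a\in[12,13]$, and $q(\lambda(b))<1/225$ for $b\in[20,30]$.

\begin{lemma}\label{lem:linear}
Let $S$ be a binary tree of depth $k\ge1$ in which vertices of equal depth have equally many children. Obtain $F$ by appending to each leaf $\ell$ a path with $n_\ell\ge n_0$ edges. Then
\[
 \Bigl|y_F(\lambda)-Y-\Gamma\sum_\ell q^{n_\ell}\Bigr|\le2^{O(k)}q^{2n_0},
\]
where $Y$ and $\Gamma$ depend only on $S$ and $\lambda$, and $2^{-O(k)}\le\Gamma\le1$.
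\end{lemma}
\begin{proof}
For a path with $j$ edges rooted at an end, \eqref{eq:rec} and induction give
\[
 y=1+\frac1\theta+\frac{(1-q)q^j}{1-\theta^{2j+1}}=1+\frac1\theta+(1-q)q^j+O(q^{2j}).
\]
Apply~\eqref{eq:rec} level by level, expanding to first order around the values obtained when all $n_\ell\to\infty$. These values depend only on the level. The derivative with respect to a child is $(y-1)^{-2}\in[28^{-2},6^{-2}]$, and second derivatives are bounded. So $\Gamma$ is $1-q$ times a product of $k$ such derivatives, and the bound on the error grows by a constant factor per level.
\end{proof}

\begin{lemma}\label{lem:digits}
There is an absolute integer constant $C_0$ with the following property. Given rationals $q_1\in[\frac1{90},\frac1{40}]$, $q_2\in[\frac1{800},\frac1{200}]$ and $v_1,v_2\in[-2,2]$, and $E\ge1$ in unary, one can find in polynomial time an integer polynomial $P$ of degree less than $2E$, with coefficients in $[-C_0,C_0]$, such that $|P(q_j)-v_j|\le2^{1-E}$ for $j=1,2$.
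\end{lemma}
\begin{proof}
Solve the two equations $c+c'q_j=v_j$, and round $c,c'$ to nearest integers. These are the first two coefficients, and the remainders $r_j$ satisfy $|r_j|\le1$. Repeat with targets $r_j/q_j^2$ to get the next two. The targets never exceed $800^2$ in absolute value, and $q_1-q_2$ is bounded below, so the coefficients are bounded. After $E$ rounds the error is at most $q_j^{2(E-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take integers $W\ge1$ and $w_1,\dots,w_m\in[0,W]$. It is NP-hard to decide whether $w\cdot x=W$ for some $x\in\{0,1\}^m$. Pad with zeros so that $m\ge2$ is a power of two. Let $E$ be least with $2^{1-E}\le1/(8W(m+1))$. Let $L$ be the least power of two with $L\ge4C_0E$. Let $n_0=C_1\lceil\log(mLW)\rceil$ for a large constant $C_1$.

For $P(q)=\sum_{e<2E}c_eq^e$ with integers $|c_e|\le C_0$, let $T(P)$ be a complete binary tree with $L$ leaves, each extended by a path. For every $e$, give $C_0+c_e$ of the paths length $n_0+e$. Give the remaining paths length $2n_0$. Let $F^\circ$ be the complete binary tree with $m$ leaves. For polynomials $P_0,\dots,P_m$ to be chosen, set $O_{i,0}=T(0)$ and $O_{i,1}=T(P_i)$. Obtain $F_\rf$ from $F_0$ (the case $x=0$) by replacing one copy of $T(0)$ with $T(P_0)$. Write $a_\rf=a_{F_\rf}$ and $b_\rf=b_{F_\rf}$.

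Lemma~\ref{lem:linear} applies to all $F_x$ and to $F_\rf$ with the same tree $S$, of depth $1+\log(mL)$. In particular $|y_{F_\rf}-y_{F_0}|\le2^{-n_0}$. So $a_\rf$ and $b_\rf$ are within $O(2^{-n_0})$ of $a_{F_0}$ and $b_{F_0}$, which do not depend on the polynomials. By bisection, compute rationals $q_1,q_2$ within $2^{-n_0}$ of $q(\lambda(a_{F_0}))$ and $q(\lambda(b_{F_0}))$. Now choose the polynomials by Lemma~\ref{lem:digits}, with targets
\[
 \Bigl(\frac{w_i}W,-\frac{w_i}W\Bigr)\ \text{ for }P_i\ (i\ge1),\qquad
 \Bigl(1-\frac1{2W},\,-1-\frac1{2W}\Bigr)\ \text{ for }P_0.
\]
By Lemma~\ref{lem:linear},
\[
 \Bigl|\frac{y_{F_x}-y_{F_\rf}}{\Gamma q^{n_0}}-\Bigl(\sum_{i=1}^mx_iP_i(q)-P_0(q)\Bigr)\Bigr|\le(mL)^{O(1)}q^{n_0}.
\]
The polynomials have bounded derivatives on $[0,1/2]$. So for large $C_1$, the fraction on the left is within $1/(4W)$ of
\[
 \frac{w\cdot x-W+1/2}W\ \text{ at }\lambda=\lambda(a_\rf),\qquad
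 \frac{W-w\cdot x+1/2}W\ \text{ at }\lambda=\lambda(b_\rf).
\]
Recall the derivative bounds for~\eqref{eq:roots}, and let $\gamma=2^{-C_2n_0}$ for a large constant $C_2$. If $w\cdot x=W$, then $a_{F_x}<a_\rf$ and $b_{F_x}<b_\rf$. If $w\cdot x<W$, then $a_{F_x}\ge a_\rf+\gamma$. If $w\cdot x>W$, then $b_{F_x}\ge b_\rf+\gamma$.

By Lemma~\ref{lem:gadget}, $\kappa^*(G',H')$ equals $a_\rf b_\rf$ if the Subset Sum instance is solvable, and is at least $a_\rf b_\rf+\gamma$ otherwise. Bisection finds a rational $\kappa$ strictly between these two numbers in polynomial time.
\end{proof}

\section{Spectrally Robust Graph Isomorphism for Bounded Treewidth}\label{sec:alg}

We now prove Theorem~\ref{thm:main}. Put $s=3t+3$, and let $N(A)$ be the set of $H$-neighbors of $A$ outside $A$. We decompose $H$ into connected sets called \emph{clusters}. The root cluster is $V(H)$. Each cluster $A$ has a \emph{pivot} $v_A\in A$, and its children are the components of $H[A]-v_A$. There are at most $d$ children. Lemma~\ref{lem:clusters} in the appendix chooses the pivots so that $|N(A)\cup\{v_A\}|\le s$ for every $A$, and the root has height $J=O(s\log n)$. Clusters without children have height $1$.

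Every cluster has $|\delta_H(A)|\le w$, where $w=sd$ in general and $w=s=6$ if $H$ is a tree. Fix positive rationals $a,b$, which are our guesses for the two supports, and put
\[
 k=\lceil(a+1)w\rceil,\qquad r=(a+1)s,\qquad\mu=2+a+b+1/a+1/b.
\]
Let $B$ be the largest size of a resistance ball of radius $r$ in $H$, or of radius $br$ in $G$.

\begin{theorem}\label{thm:dp}
Given the clusters and a rational $\eps\in(0,1]$, there is an algorithm that either fails or returns $\pi$ with
\[
 G\preceq(1+\eps)a\,\pi(H)\qquad\text{and}\qquad\pi(H)\preceq(1+\eps)b\,G.
\]
It does not fail if some $\pi^*$ satisfies $G\preceq a\pi^*(H)$ and $\pi^*(H)\preceq bG$. Up to a polynomial in the bit lengths of $a,b,\eps$, its running time is
\[
 n^{s+O(1)}\,(Bkd)^{O(kd)}\,\bigl(\mu k\eps^{-1}\log n\bigr)^{O(k^2d)}.
\]
\end{theorem}

The algorithm stores a table of partial maps for each cluster. A partial map affects the two desired inequalities only through the position of its boundary and two Schur complements on that boundary. Effective resistances limit the possible positions. A small slack, added at each level, lets us keep only a few Schur complements per position.

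\medskip\noindent\textbf{\large Definitions and Lemmas.}

\begin{definition}
A \emph{partial map} on a cluster $A$ is an injection $p:A\to V(G)$. Its \emph{boundary} $\partial p$ consists of the $u\in A$ such that $u$ has an $H$-neighbor outside $A$, or $p(u)$ has a $G$-neighbor outside $p(A)$. Its \emph{signature} is the pair $(p(A),p|_{\partial p})$.

For $X\subseteq V(H)$, a map $\xi:X\to V(G)$ \emph{anchors} $p$ if $|\partial p|\le k$, $|\delta_G(p(A))|\le k$, and every $u\in\partial p$ has some $z\in X$ with $R_H(u,z)\le r$ and $R_G(p(u),\xi(z))\le br$.
\end{definition}

\begin{lemma}\label{lem:anchor}
Let $A\ne V(H)$ be a cluster, and let $X\supseteq N(A)$ have size at most $s$.
\begin{enumerate}
\item If $\pi^*$ is as in Theorem~\ref{thm:dp}, then $\pi^*|_X$ anchors $\pi^*|_A$.
\item The partial maps on $A$ anchored by a given $\xi$ have at most $(Bkd)^{O(k)}$ signatures.
\end{enumerate}
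\end{lemma}
\begin{proof}
Identify the vertex sets by $\pi^*$. By (F1), $|\delta_G(A)|\le aw$, so the boundary has at most $(a+1)w\le k$ vertices. Let $u$ be one of them. Since $R_G\le bR_H$, it suffices to find $z\in N(A)$ with $R_H(u,z)\le r$. This is clear if $u$ has an $H$-neighbor outside $A$.

Otherwise $u$ has a $G$-neighbor outside $A$. Suppose that $R_H(u,z)>as$ for all $z\in N(A)$. For each $z$ there is a vector $x^z$ with entries in $[0,1]$, $x^z_u=1$, $x^z_z=0$ and $Q_H(x^z)<1/(as)$. Their pointwise minimum $x$ has $Q_H(x)\le\sum_zQ_H(x^z)<1/a$. It vanishes on $N(A)$, so setting it to zero outside $A$ does not increase $Q_H(x)$. But then $Q_G(x)\ge1>aQ_H(x)$, a contradiction.

For the second part, there are at most $sB^2$ possible pairs $(u,p(u))$. This leaves at most $(sB^2+1)^k$ choices for $p|_{\partial p}$. Every edge of $\delta_G(p(A))$ meets $p(\partial p)$, which leaves at most $(kd+1)^k$ choices for this cut. As $G$ is connected, the cut and one vertex of $p(\partial p)$ determine $p(A)$. Finally, $s\le k$.
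\end{proof}

\begin{definition}
For a partial map $p$ on $A$, let $h_p$ be the form of $H[A]$. Let $g_p$ be the form of $G[p(A)]$, pulled back to $\mathbb R^A$ by $p$. With $P_p=g_p+h_p$ and a slack $\tau\ge0$, put
\[
 F^1_{p,\tau}=ah_p-g_p+\tau P_p,\qquad F^2_{p,\tau}=bg_p-h_p+\tau P_p.
\]
For $y\in\mathbb R^{\partial p}$, let $S^i_{p,\tau}(y)=\inf\{F^i_{p,\tau}(x):x|_{\partial p}=y\}$, which may be $-\infty$. Call $p$ \emph{$\tau$-stable} if both forms $F^i_{p,\tau}$ are nonnegative on vectors vanishing on $\partial p$. Equivalently, $S^1_{p,\tau}(0)=S^2_{p,\tau}(0)=0$.
\end{definition}

Inequalities between these functions are meant pointwise. Set $\gamma=\eps/(8\mu J)$. If $A\ne V(H)$, then $\partial p\ne\emptyset$. Since $H[A]$ is connected, $P_p$ is then positive definite on vectors vanishing on $\partial p$. If $p$ is $(\tau-\gamma)$-stable, the same holds for $F^i_{p,\tau}$. In that case $S^i_{p,\tau}$ is a quadratic form, given by a Schur complement, and we can compute it exactly in polynomial time.

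\begin{lemma}\label{lem:classes}
Fix a cluster $A\ne V(H)$, a signature whose boundary $\partial$ has size at most $k$, and $\tau\in[\gamma,1]$. The $(\tau-\gamma)$-stable maps with this signature split into at most $Z=(\mu k\eps^{-1}\log n)^{O(k^2)}$ classes, such that any $p,p'$ in one class satisfy
\[
 S^i_{p,\tau}\le S^i_{p',\tau+\gamma}\qquad(i=1,2).
\]
\end{lemma}
\begin{proof}
Let $\bar P_p(y)$ be the minimum of $P_p$ over the extensions of $y\in\mathbb R^\partial$, attained at $\hat y$. Write $F=F^i_{p,\tau}$. We have $|F|\le\mu P_p$ on all vectors, and $F\ge\gamma P_p$ on vectors $e$ that vanish on $\partial$. For such $e$,
\[
 F(\hat y+e)\ge-\mu P_p(\hat y)-2\mu\sqrt{P_p(\hat y)P_p(e)}+\gamma P_p(e)\ge-(\mu+\mu^2/\gamma)\bar P_p(y).
\]
Also $F(\hat y)\le\mu\bar P_p(y)$. Therefore
\begin{equation}\label{eq:bounded}
 |S^i_{p,\tau}|\le(2\mu^2/\gamma)\,\bar P_p.
\end{equation}

The form $P_p$ is the Laplacian form of a connected multigraph. Its effective resistances $R(u,v)$ between distinct vertices lie in $[1/(2n),n]$. By network reduction~\cite{LP}, $\bar P_p$ is the Laplacian form of a nonnegatively weighted graph on $\partial$ with the same resistances. Let $c_{uv}$ be $1/R(u,v)$ rounded down to a power of two, and put
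\[
 D(y)=\sum_{\{u,v\}\subseteq\partial}c_{uv}(y_u-y_v)^2.
\]
Each term is at most $\bar P_p(y)$. The weight of $uv$ in $\bar P_p$ is at most $1/R(u,v)\le2c_{uv}$. Thus
\begin{equation}\label{eq:ref}
 D/k^2\le\bar P_p\le2D.
\end{equation}
There are $O(\log n)^{k^2}$ possible forms $D$. For each, fix a $D$-orthonormal basis of $\mathbb R^\partial$ modulo the constants. The forms $S^i_{p,\tau}$ are invariant under adding constants. By~\eqref{eq:bounded} and~\eqref{eq:ref}, their entries in this basis are at most $4\mu^2/\gamma$ in absolute value.

Classify $p$ by $D$ and by these entries, rounded down to multiples of $\gamma/k^3$. This gives at most $Z$ classes. Within a class, the matrices differ by at most $\gamma/k^2$ in operator norm. So
\[
 S^i_{p,\tau}\le S^i_{p',\tau}+\gamma D/k^2\le S^i_{p',\tau}+\gamma\bar P_{p'}\le S^i_{p',\tau+\gamma}.
\]
The last step holds because the infimum of a sum is at least the sum of the infima.
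\end{proof}

\noindent\textbf{The algorithm.} Process the clusters from the bottom up. Let $A$ have height $j$ and children $A_1,\dots,A_c$, and put $X=N(A)\cup\{v_A\}$.
\begin{enumerate}
\item Try every $\xi:X\to V(G)$, and every choice of maps $p_1,\dots,p_c$ from the tables of the children that are all anchored by $\xi$. Let $p$ be their union, extended by $p(v_A)=\xi(v_A)$. Call $p$ a \emph{candidate} if it is injective, has $|\partial p|\le k$, and is $(2j-2)\gamma$-stable.
\item If $A=V(H)$, return any candidate, or fail if there is none.
\item Otherwise go through the candidates. Add $p$ to the table of $A$, unless the table already has a map $p'$ with the same signature and
\begin{equation}\label{eq:prune}
 S^i_{p,(2j-1)\gamma}\le S^i_{p',2j\gamma}\qquad(i=1,2).
\end{equation}
\end{enumerate}
Testing stability and~\eqref{eq:prune} amounts to testing whether rational matrices are positive semidefinite. The classes of Lemma~\ref{lem:classes} are used only in the analysis.

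\begin{lemma}\label{lem:invariant}
Let $\pi^*$ be as in Theorem~\ref{thm:dp}, let $A$ have height $j$, and let $p^*=\pi^*|_A$. Some candidate $p$ has the signature of $p^*$ and satisfies $S^i_{p,(2j-2)\gamma}\ge S^i_{p^*,0}$ for $i=1,2$. If $A\ne V(H)$, some $p'$ in the table of $A$ has this signature and satisfies $S^i_{p',2j\gamma}\ge S^i_{p^*,0}$ for $i=1,2$.
\end{lemma}
\begin{proof}
The second statement follows from the first by~\eqref{eq:prune}, since $S^i_{p,\tau}$ is nondecreasing in $\tau$. We prove the first by induction. Put $\tau=(2j-2)\gamma$ and $p_l^*=\pi^*|_{A_l}$. The table of $A_l$ has a map $p_l$ with the signature of $p_l^*$ and with $S^i_{p_l,\tau}\ge S^i_{p_l^*,0}$. Being anchored depends only on the signature, and $N(A_l)\subseteq X$. So by Lemma~\ref{lem:anchor}, $\xi=\pi^*|_X$ anchors every $p_l$. The resulting union $p$ is injective, because $p_l(A_l)=\pi^*(A_l)$.

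Let $W=\{v_A\}\cup\bigcup_l\partial p_l$. The maps $p$ and $p^*$ agree on $W$ and have the same image, and $W$ contains both boundaries. Hence they have the same signature.

Consider the edges counted in $h_p$ or $g_p$ that do not lie within one child. They have both ends in $W$, and they are the same for $p$ and $p^*$. So there are forms $C^i$ and $C\ge0$, involving only the coordinates in $W$, with
\[
 F^i_{p,\tau}=\sum_lF^i_{p_l,\tau}+C^i+\tau C,\qquad F^i_{p^*,0}=\sum_lF^i_{p_l^*,0}+C^i.
\]
Take infima over the disjoint sets of coordinates $A_l\setminus\partial p_l$. This replaces each $F^i$ in the sums by the corresponding $S^i$, and the first expression is then at least the second. Taking infima over $W\setminus\partial p$ gives $S^i_{p,\tau}\ge S^i_{p^*,0}$.

Finally, take $x\in\mathbb R^A$ vanishing on $\partial p^*$ and extend it by zero. With the vertex sets identified by $\pi^*$, we have $F^1_{p^*,0}(x)=aQ_H(x)-Q_G(x)\ge0$ and $F^2_{p^*,0}(x)=bQ_G(x)-Q_H(x)\ge0$. So $S^i_{p,\tau}(0)\ge S^i_{p^*,0}(0)=0$, and $p$ is $\tau$-stable. Since $|\partial p|=|\partial p^*|\le k$, it is a candidate.
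\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
If $\pi^*$ exists, Lemma~\ref{lem:invariant} shows that the algorithm does not fail. A returned map $\pi$ has empty boundary, and is $\tau$-stable for some $\tau\le2J\gamma\le\frac\eps4\min(1,a,b)$. This means that
\[
 (1-\tau)Q_G\le(a+\tau)Q_{\pi(H)},\qquad(1-\tau)Q_{\pi(H)}\le(b+\tau)Q_G.
\]
The guarantee follows from $(1+\eps/4)/(1-\eps/4)\le1+\eps$.

By Lemma~\ref{lem:classes}, Step 3 keeps at most one map from each class. So a table has at most $Z$ maps per signature. For each of the at most $n^s$ maps $\xi$, we list the anchored signatures as in the proof of Lemma~\ref{lem:anchor} and look them up in the tables. This gives at most $((Bkd)^{O(k)}Z)^d$ unions. Each is compared with at most $Z$ stored maps. There are $n$ clusters, and the time bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps'=1/\lceil16/\eps\rceil$. By (F1), both supports of any bijection are at least $1/d$. Consider the pairs $(a,b)$ of multiples of $\eps'/d$ with $a,b\ge1/d$ and $ab\ge1$, in order of increasing $ab$. Run Theorem~\ref{thm:dp} with accuracy $\eps'$ on each, and stop at the first success. Rounding up the supports of an optimal bijection gives a pair on which the algorithm succeeds. So we stop with $ab\le(1+\eps')^2\kappa\le2\kappa$, after $\poly(\kappa,d,1/\eps)$ runs. The output has value at most $(1+\eps')^4\kappa\le(1+\eps)\kappa$.

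In every run, $\mu=O(\kappa d)$ and $k=O(\kappa d^2t)$. If $\pi^*$ exists for $(a,b)$, then by (F1) each ball of radius $br$ in $G$ lies in the image of a ball of radius $abr$ in $H$. Lemma~\ref{lem:balls} in the appendix, applied with radius $abr$, then bounds $B$. We skip any pair for which $B$ exceeds this bound, so $B$ is always at most a computable function of $\kappa,d,t$. Since $(\log n)^m\le(2m)^mn$ for all integers $m\ge1$, the general time bound follows.

For two trees, we use only pairs with $a,b\ge1$. In each run we exchange the roles of the trees if necessary, so that $a\le b$. Then $k=O(\sqrt\kappa)$, $\mu=O(\kappa)$ and $r\le br=O(\kappa)$. Resistance equals distance, so $B\le\min(n,d^{O(\kappa)})$. The total time is
\[
 n^{O(1)}\,(B\kappa d)^{O(\sqrt\kappa\,d)}\,\bigl(2\kappa\eps^{-1}\log n\bigr)^{O(\kappa d)}.
\]
Using $B\le d^{O(\kappa)}$ and $(\log n)^{O(\kappa d)}\le(\kappa d)^{O(\kappa d)}n$ gives the first bound for trees. Using $B\le n$, and $\kappa\le n^4$ from (F2), gives the second.
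\end{proof}

\section{Final Remarks}

SRGI has a fully polynomial approximation scheme when the optimum, the degree and the treewidth are all bounded. It is hard to approximate within $n^{1-\eta}$ when any one of them is unrestricted. The proof of Theorem~\ref{thm:exact} also shows that the dependence on $1/\eps$ cannot be made polylogarithmic unless $\mathrm P=\mathrm{NP}$.

Several questions remain. We do not know whether the treewidth can be removed from the exponent of $n$, or whether the hardness exponent $1-\eta$ is best possible. The constant $d_0$ in Theorem~\ref{thm:exact} is very large, and the threshold $\kappa$, although bounded, is part of the input. This leaves open the exact problem on trees of degree three with bounded optimum, and on bounded-degree trees with a single fixed threshold. Finally, like the algorithm of~\cite{KKMS}, ours is for unweighted graphs.

\begin{thebibliography}{99}\small
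\bibitem{AFN} P. K. Agarwal, K. Fox, A. Nath, A. Sidiropoulos and Y. Wang. Computing the Gromov--Hausdorff distance for metric trees. \emph{ACM Trans. Algorithms} 14(2), 2018.
\bibitem{ABSS} S. Arora, L. Babai, J. Stern and Z. Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{J. Comput. Syst. Sci.} 54, 1997.
\bibitem{Bod} H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{BH} H. L. Bodlaender and T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{BGP} J. Breitung, T. Gervens and J. P\"orzgen. Graph distortion distances, Gromov--Hausdorff and the hardness of Gromov--Wasserstein. arXiv:2610.16926, 2026.
\bibitem{DS} I. Dinur and D. Steurer. Analytical approach to parallel repetition. \emph{STOC} 2014. arXiv:1305.1979.
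\bibitem{FFL} M. Fellows, F. Fomin, D. Lokshtanov, E. Losievskaja, F. Rosamond and S. Saurabh. Parameterized low-distortion embeddings: graph metrics into lines and trees. arXiv:0804.3028, 2008.
\bibitem{GRW} M. Grohe, G. Rattan and G. J. Woeginger. Graph similarity and approximate isomorphism. arXiv:1802.08509, 2018.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.
\bibitem{KRS} C. Kenyon, Y. Rabani and A. Sinclair. Low distortion maps between point sets. \emph{STOC} 2004.
\bibitem{KKMS} A. Kolla, I. Koutis, V. Madan and A. K. Sinop. Spectrally robust graph isomorphism. \emph{ICALP} 2018. arXiv:1805.00181.
\bibitem{Lam} M. Lampis. Parameterized approximation schemes using graph widths. arXiv:1311.2466, 2013.
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}, Chapter 2. Cambridge University Press, 2016.
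\bibitem{MS} S. Mahalanabis and D. \v Stefankovi\v c. Subset selection for Gaussian Markov random fields. arXiv:1209.5991, 2012.
\bibitem{OWWZ} R. O'Donnell, J. Wright, C. Wu and Y. Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. \emph{SODA} 2014.
\bibitem{SW} Q. F. Stout and B. L. Warren. Tree rebalancing in optimal time and space. \emph{Commun. ACM} 29, 1986.
\bibitem{Tso} C. E. Tsourakakis. Toward quantifying vertex similarity in networks. \emph{Internet Math.} 10, 2014.
\end{thebibliography}

\appendix
\section{Clusters and Resistance Balls}

The first lemma is a standard consequence of balanced tree decompositions.

\begin{lemma}[clusters]\label{lem:clusters}
In time $f(t)n^{O(1)}$ one can choose the pivots so that $|N(A)\cup\{v_A\}|\le s=3t+3$ for every cluster $A$, and the root has height $O(s\log n)$.
\end{lemma}
\begin{proof}
Within this time one can compute a tree decomposition of width $t$~\cite{Bod}, and turn it into a rooted one of width at most $3t+2$ and depth $O(\log n)$~\cite{BH}. The bags that meet a connected set $A$ form a subtree. Let $\beta_A$ be its top bag, and choose $v_A\in A\cap\beta_A$.

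A vertex $u\in N(A)$ is the pivot of an ancestor of $A$, so it lies in a bag at or above $\beta_A$. It also shares a bag with a vertex of $A$, and that bag is at or below $\beta_A$. Hence $u\in\beta_A$, which proves the first bound. Along a descending chain of clusters, $\beta_A$ never moves up, and each bag supplies at most $s$ pivots. This proves the second.
\end{proof}

A resistance ball of constant radius can contain a whole bounded-degree graph, as in an expander. Bounded treewidth rules this out.

\begin{lemma}[balls]\label{lem:balls}
Every resistance ball $U$ of radius $\rho$ in $H$ satisfies $|U|\le(d+1)^{2^{32\rho w+1}}$.
\end{lemma}
\begin{proof}
Start at the root cluster and repeatedly pass to a child containing the most vertices of $U$, ending with the empty set. Consecutive counts $c,c'$ satisfy $c\le dc'+1$. Keep the first cluster with each positive count. This gives
\[
 V(H)=A_0\supset A_1\supset\dots\supset A_m\supset A_{m+1}=\emptyset,
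\]
where $|U|\le(d+1)^m$ and every layer $A_i\setminus A_{i+1}$ meets $U$. We may assume $m\ge2$. Let $\ell(v)$ be the index of the layer of $v$. For an edge $e=uv$, let $\lambda_e=|\ell(u)-\ell(v)|$. Since $|\delta_H(A_i)|\le w$, we have $\sum_e\lambda_e\le wm$.

For $i\in\{0,\dots,m\}$ and a power of two $L$ with $1\le L\le m/2$, put
\[
 x^{i,L}_v=\max\{0,\ 1-|\ell(v)-i|/L\}.
\]
This vector is $1$ on layer $i$, and $0$ on layer $0$ or on layer $m$. Resistances within $U$ are at most $2\rho$, so $Q_H(x^{i,L})\ge1/(2\rho)$.

For fixed $L$, an edge $e$ contributes for at most $4L$ values of $i$, each time at most $\min(1,\lambda_e/L)^2$. There are $\lfloor\log m\rfloor$ values of $L$. Summing over $i$ and $L$ gives
\[
 \frac{(m+1)\lfloor\log m\rfloor}{2\rho}\le4\sum_{e:\,\lambda_e>0}\lambda_e\sum_L\min\Bigl(\frac L{\lambda_e},\frac{\lambda_e}L\Bigr)\le16wm.
\]
Hence $\lfloor\log m\rfloor\le32\rho w$, and the bound follows.
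\end{proof}

\end{document}
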